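\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\comp}{comp}

\title[Lorentzian refinement for alternating links]{A Lorentzian refinement of the Alexander polynomial of every alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}

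\begin{document}

\begin{abstract}
We attach a lattice polytope to each Seifert circle of an alternating link diagram and prove that the mixed volumes of these polytopes refine the coefficients of the Alexander polynomial. This gives a denormalized Lorentzian refinement for every nonsplit alternating link, extending what was known for special alternating links. The proof uses a volume formula for the arborescences of an Eulerian digraph with any number of balanced color classes. The same formula gives Alexandrov--Fenchel inequalities for arbitrary tuples of circulations and of doubly dominant $M$-matrices. We do not prove Fox's conjecture. We reduce its unimodality assertion to the one inequality at the middle coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fox conjectured that the absolute coefficients of the Alexander polynomial of an alternating link form a trapezoidal sequence \cite{Fox62}, and Stoimenow conjectured that they are log-concave \cite{Sto05}. Hafner, M\'esz\'aros, and Vidinas proved both statements for special alternating links \cite{HMV24}. They refined the Alexander polynomial to a homogeneous polynomial in several variables and showed that the refinement is denormalized Lorentzian in the sense of Br\"and\'en and Huh \cite{BH20}.

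The special alternating case is now understood in several ways. K\'alm\'an, M\'esz\'aros, and Postnikov placed it in the setting of flat arrangements \cite{KMP25}. Gao and Yuan expressed the coefficients of every flat arrangement polynomial as mixed volumes and deduced log-concavity for Eulerian digraphs \cite{GY26}. See also \cite{Set26,MS26}.

Two attempts to find a Lorentzian refinement for general alternating links met obstructions. The refinement of Azarpendar, Juh\'asz, and K\'alm\'an for closed alternating $3$-braids is Lorentzian only for connected sums of two torus links \cite{AJK24}. Boninger's four-variable invariant is defined for all alternating links, but it fails to be denormalized Lorentzian for $138$ of the $563$ alternating knots with at most eleven crossings \cite{Bon26}.

In this paper we construct such a refinement for all alternating links. We start from Crowell's arborescence formula \cite{Cro59} and make two changes. First, we replace Crowell's edge weights by equivalent weights that are constant along each Seifert circle. These weights form a circulation. Second, we count the edges outside an arborescence instead of those inside it. Example \ref{ex-borromean} shows that the second change is necessary.

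\subsection{The main theorem}

Let $\D$ be a connected oriented alternating diagram of a link $L$, with $c\geq1$ crossings and $s$ Seifert circles, and put $n=c-s+1$. The \emph{Seifert graph} $\Gamma$ has a vertex for each Seifert circle and an edge for each crossing. We write $b_1$ for the cycle rank of a graph and $\Gamma[S]$ for an induced subgraph, so $n=b_1(\Gamma)$.

The \emph{Crowell digraph} of $\D$ is its projection, with each edge directed from its undercrossing end to its overcrossing end. Every Seifert circle $C$ is a directed cycle of this digraph (Lemma \ref{lem-crowell}), and we identify $C$ with its set of edges. An \emph{arborescence} is a spanning tree whose edges all point toward a fixed root. Summing over arborescences $T$, define
\begin{equation}\label{eq-Lambda}
\Lambda_\D(u)=\sum_T\prod_C u_C^{\beta_C(T)},\qquad \beta_C(T)=|C\setminus T|-1.
\end{equation}

The \emph{level} $h(C)$ is the winding number of the union of the Seifert circles around a point just to the left of $C$. We shift all levels by a constant so that they are $0,1,\dots,\ell$. We write $\doteq$ for equality up to a unit $\pm t^k$, and $N$ for the normalization operator $u^\beta\mapsto u^\beta/\beta!$.

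\begin{theorem}\label{thm-main}
The polynomial $\Lambda_\D$ is homogeneous of degree $n$ and independent of the root. It has the following properties.
\begin{enumerate}
\item The substitution $u_C=t^{h(C)}$ gives $\Delta_L(-t)$, up to a unit.
\item There are lattice polytopes $K_C\subset\R^n$ such that
\[
N(\Lambda_\D)(u)=\vol\Big(\sum_C u_CK_C\Big)\qquad(u_C\geq0).
\]
In particular, $\Lambda_\D$ is denormalized Lorentzian.
\item A monomial $u^\beta$ of degree $n$ occurs in $\Lambda_\D$ if and only if $\sum_{C\in S}\beta_C\geq b_1(\Gamma[S])$ for every set $S$ of Seifert circles.
\end{enumerate}
\end{theorem}

Thus every absolute coefficient of the Alexander polynomial of an alternating link is a sum of normalized mixed volumes.

Grouping the circles by level gives a smaller refinement. For $1\leq i\leq\ell$, let the \emph{layer} $\Gamma_i$ be the subgraph of $\Gamma$ induced by the circles of levels $i-1$ and $i$, and let $n_i=b_1(\Gamma_i)$. Define
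\begin{equation}\label{eq-layer}
F_\D(t_1,\dots,t_\ell)=\sum_T\prod_{i=1}^{\ell} t_i^{j_i(T)},\qquad j_i(T)=\sum_{h(C)\geq i}\beta_C(T)-\sum_{p>i}n_p,
\end{equation}
and let $a(j)$ be the coefficient of $t_1^{j_1}\cdots t_\ell^{j_\ell}$.

\begin{corollary}\label{cor-layers}
We have $F_\D(t,\dots,t)\doteq\Delta_L(-t)$, and $a(j)>0$ exactly when $0\leq j_i\leq n_i$ for all $i$. Moreover:
\begin{enumerate}
\item If $v$ is the indicator vector of an interval in $\{1,\dots,\ell\}$, then
\[
a(j)^2\geq a(j-v)\,a(j+v)\qquad(j\in\Z^\ell).
\]
\item Let $\theta_i>0$, and let $\epsilon_i\in\{-1,0,1\}$ be a sequence whose nonzero terms alternate in sign. Then the coefficients of $F_\D(\theta_1t^{\epsilon_1},\dots,\theta_\ell t^{\epsilon_\ell})$ are log-concave with no internal zeros.
\end{enumerate}
\end{corollary}

In particular, $F_\D$ has log-concave coefficients in each variable when the other variables are given positive values. For $\ell=1$ the diagram is special, and we recover the log-concavity theorem of \cite{HMV24}.

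\subsection{The mixed-volume representation}

Let $G=(V,E)$ be a digraph, with loops and parallel arcs allowed. A set of arcs is \emph{balanced} if it has equally many incoming and outgoing arcs at each vertex. The following is the structural result behind Theorem \ref{thm-main}. It does not use planarity.

\begin{theorem}\label{thm-volume}
Let $G$ be connected, and let $E=E_1\sqcup\dots\sqcup E_k$ be a partition into nonempty balanced sets. Put $n=|E|-|V|+1-k$. There are lattice polytopes $K_1,\dots,K_k\subset\R^n$ such that, for every root and all $u_i\geq0$,
\begin{equation}\label{eq-volume}
\vol\Big(\sum_{i=1}^k u_iK_i\Big)=\sum_T\prod_{i=1}^k\frac{u_i^{\beta_i(T)}}{\beta_i(T)!},\qquad \beta_i(T)=|E_i\setminus T|-1.
\end{equation}
The sum is over the arborescences with that root.
\end{theorem}

\subsection{Circulation weights}

A \emph{circulation} on a digraph is a nonnegative weighting of its arcs for which the incoming and outgoing weights agree at each vertex. For any weighting $w$, put $\A(w)=\sum_T\prod_{e\in T}w(e)$.

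\begin{theorem}\label{thm-circulations}
Let $w_1,\dots,w_k$ be real circulations on a digraph with $\nu$ vertices, and let $f(y)=\A(y_1w_1+\dots+y_kw_k)$. Then
\[
f^\vee(u)=(u_1\cdots u_k)^{\nu-1}f(u_1^{-1},\dots,u_k^{-1})
\]
is denormalized Lorentzian. In particular, the coefficients of $\A(w_1+tw_2)$ are log-concave with no internal zeros.
\end{theorem}

In the terminology of \cite{RSW}, $f$ is dually Lorentzian. The log-concavity assertion of \cite[Theorem 1.5]{GY26} is the case where $k=2$ and $w_2$ is the reverse of $w_1$. Here the circulations are unrelated and their number is arbitrary, which is what the application to non-special links requires. We do not recover the sharper quadratic inequality of \cite{GY26}.

\subsection{What remains of Fox's conjecture}

Our results fall short of the conjectures of Fox and Stoimenow. Corollary \ref{cor-layers} proves log-concavity for $F_\D(t,t^{-1},t,\dots)$, whereas the Alexander polynomial is $F_\D(t,t,t,\dots)$. For $\ell\geq2$ the latter specialization does not preserve log-concavity for arbitrary Lorentzian polynomials; see Example \ref{ex-limit}.

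We can, however, isolate the missing inequality. Write
\begin{equation}\label{eq-a}
F_\D(t,\dots,t)=\sum_{j=0}^n a_j(\D)\,t^j .
\end{equation}

\begin{theorem}\label{thm-central}
The following statements are equivalent.
\begin{enumerate}
\item The sequence $(a_j(\D))$ is unimodal for every connected alternating diagram $\D$.
\item We have $a_{m-1}(\D)\leq a_m(\D)$ for every connected alternating diagram $\D$ with $n=2m\geq2$.
\end{enumerate}
\end{theorem}

\subsection{Organization}

Section \ref{sec-mixed} collects the facts we quote. Section \ref{sec-polytopes} defines the polytopes, and Section \ref{sec-subdivision} proves Theorem \ref{thm-volume} and compares it with earlier work. Section \ref{sec-circulations} treats real circulations and matrices. Section \ref{sec-links} proves Theorem \ref{thm-main} and Corollary \ref{cor-layers}. Section \ref{sec-central} proves Theorem \ref{thm-central}.

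\section{Mixed volumes and Lorentzian polynomials}\label{sec-mixed}

\subsection{Mixed-volume conventions}

We measure volume in an $n$-dimensional real vector space so that a given lattice has covolume one. If $n=0$, a point has volume one. For polytopes $K_1,\dots,K_k$ and $u_i\geq0$, the mixed volumes are defined by
\begin{equation}\label{eq-polarization}
\vol\Big(\sum_i u_iK_i\Big)=\sum_{|\beta|=n}n!\,\MV(K_1[\beta_1],\dots,K_k[\beta_k])\,\frac{u^\beta}{\beta!},
\end{equation}
where $K[b]$ stands for $b$ entries equal to $K$. By \cite[Theorem 5.1.8]{Sch14}, the mixed volume indexed by $\beta$ is positive if and only if
\begin{equation}\label{eq-positivity}
\sum_{i\in S}\beta_i\leq\dim\sum_{i\in S}K_i\qquad\text{for every nonempty }S\subset\{1,\dots,k\}.
\end{equation}

\subsection{Lorentzian polynomials}

Let $g=\sum_\beta g_\beta u^\beta$ be homogeneous of degree $n$ with nonnegative coefficients. We call $g$ \emph{denormalized Lorentzian} if $N(g)$ is Lorentzian. By \cite[Theorem 2.25]{BH20}, this means that the support of $g$ is $M$-convex and that each matrix
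\begin{equation}\label{eq-hessian}
(g_{\gamma+e_p+e_q})_{p,q},\qquad \gamma\in\Z_{\geq0}^k,\quad|\gamma|=n-2,
\end{equation}
has at most one positive eigenvalue. The zero polynomial is included. We use three facts from \cite{BH20}.
\begin{enumerate}
\item[(L1)] Every volume polynomial \eqref{eq-polarization} is Lorentzian \cite[Theorem 4.1]{BH20}. This is a consequence of the Alexandrov--Fenchel inequality.
\item[(L2)] Lorentzian polynomials of a fixed degree form a closed set, and partial derivatives of Lorentzian polynomials are Lorentzian \cite[Section 2]{BH20}.
\item[(L3)] If $g$ is denormalized Lorentzian, then $g_\beta^2\geq g_{\beta+e_p-e_q}\,g_{\beta-e_p+e_q}$ for all $\beta,p,q$ \cite[Proposition 4.4]{BH20}.
\end{enumerate}
In two variables, (L3) and $M$-convexity say that the coefficients are log-concave with no internal zeros.

\section{Projected simplices}\label{sec-polytopes}

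Fix $G$ and its partition as in Theorem \ref{thm-volume}. A nonempty balanced set contains a directed cycle, so it is not contained in a spanning tree. Hence $\beta_i(T)\geq0$. Counting the arcs outside $T$ gives $\sum_i\beta_i(T)=n$. Since $E$ is balanced and $G$ is connected, $G$ is strongly connected.

Define $\delta\colon\R^V\to\R^E$ by $(\delta\phi)_e=\phi(\head e)-\phi(\tail e)$. Let
\[
\pi\colon\R^E\longrightarrow H=\R^E/\delta(\R^V)
\]
be the quotient map, and put $H_\Z=\pi(\Z^E)$. Because $E_i$ is balanced, the functional $\lambda_i(x)=\sum_{e\in E_i}x_e$ vanishes on $\delta(\R^V)$. It therefore descends to $H$. The map $\lambda=(\lambda_1,\dots,\lambda_k)\colon H\to\R^k$ is onto, so its kernel $W$ has dimension $n$. Put $W_\Z=W\cap H_\Z$.

\begin{lemma}\label{lem-unimodular}
For every spanning tree $T$, the map $\pi$ restricts to an isomorphism $\R^{E\setminus T}\to H$. It takes $\{x\in\Z^{E\setminus T}\mid\lambda(x)=0\}$ onto $W_\Z$. In particular, $W_\Z$ is a lattice of rank $n$.
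\end{lemma}
\begin{proof}
Given $x\in\R^E$, there is a potential $\phi$, unique up to a constant, such that $x+\delta\phi$ vanishes on $T$. If $x$ is integral, then $\phi$ can be taken integral. Thus $\pi$ identifies $\R^{E\setminus T}$ with $H$ and $\Z^{E\setminus T}$ with $H_\Z$. Now intersect with the kernel of $\lambda$.
\end{proof}

Let $\Sigma_i\subset\R^{E_i}$ be the convex hull of the coordinate vectors, and choose a vertex $p_i$ of $\Sigma_i$. We define
\[
K_i=\pi(\Sigma_i-p_i)\subset W.
\]
This is a lattice polytope for $W_\Z$, and its definition does not involve a root. We identify $(W,W_\Z)$ with $(\R^n,\Z^n)$.

For $S\subset\{1,\dots,k\}$, put $E_S=\bigcup_{i\in S}E_i$. We write $\comp$ for the number of connected components of a graph.

\begin{lemma}\label{lem-dimension}
For nonempty $S$,
\[
\dim\sum_{i\in S}K_i=|E_S|-|S|-\comp(V,E\setminus E_S)+1.
\]
\end{lemma}
\begin{proof}
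The direction space of the sum is $\pi(Z)$, where $Z=\{x\in\R^{E_S}\mid\lambda(x)=0\}$ has dimension $|E_S|-|S|$. Since $\lambda\circ\delta=0$, the kernel of $\pi|_Z$ consists of all vectors $\delta\phi$ supported on $E_S$. This support condition says that $\phi$ is constant on each component of $(V,E\setminus E_S)$. The kernel of $\delta$ consists of the constants, so the kernel of $\pi|_Z$ has dimension $\comp(V,E\setminus E_S)-1$.
\end{proof}

\section{The shortest-path subdivision}\label{sec-subdivision}

\subsection{Reduced lengths}

Fix a root $r$. We regard $x\in\R_{\geq0}^E$ as a list of arc lengths, and let $\dist_x(v)$ be the least length of a directed path from $v$ to $r$. Call $x$ \emph{reduced} if $\dist_x$ is identically zero. Equivalently, every vertex is joined to $r$ by a directed path of arcs of length zero. This holds exactly when $x$ vanishes on some arborescence.

\begin{lemma}\label{lem-reduced}
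Every point of $\pi(\R_{\geq0}^E)$ has exactly one reduced representative.
\end{lemma}
\begin{proof}
Let $x\geq0$, and let $x'=x+\delta\phi$ with $\phi(r)=0$. Every directed path from $v$ to $r$ is shorter for $x'$ than for $x$ by the amount $\phi(v)$. So if $x'\geq0$, then
\begin{equation}\label{eq-dist}
\dist_{x'}=\dist_x-\phi.
\end{equation}
The choice $\phi=\dist_x$ gives $x'\geq0$ by the triangle inequality, and then $x'$ is reduced by \eqref{eq-dist}. If $x$ and $x'$ are both reduced, then \eqref{eq-dist} forces $\phi=0$.
\end{proof}

\subsection{The volume formula}

\begin{proof}[Proof of Theorem \ref{thm-volume}]
By continuity we may assume that all $u_i>0$. Let
\[
Q=\{x\in\R_{\geq0}^E\mid\lambda(x)=u\}=u_1\Sigma_1\times\dots\times u_k\Sigma_k.
\]
Then $\pi(Q)$ is a translate of $\sum_iu_iK_i$, and it lies in a translate of $W$. For an arborescence $T$, let $Q_T$ be the face of $Q$ on which the coordinates in $T$ vanish.

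Passing to the reduced representative does not change $\lambda$. By Lemma \ref{lem-reduced}, the polytopes $\pi(Q_T)$ therefore cover $\pi(Q)$, and
\[
\pi(Q_T)\cap\pi(Q_{T'})=\pi(Q_T\cap Q_{T'}).
\]
If $T'\neq T$, then $T'$ contains an arc outside $T$. That coordinate is positive on the relative interior of $Q_T$. Hence $Q_T\cap Q_{T'}$ is empty or a proper face of $Q_T$, and its image has volume zero. It follows that
\[
\vol\pi(Q)=\sum_T\vol\pi(Q_T).
\]

The face $Q_T$ is a product of $k$ simplices. The $i$th factor is the standard simplex on $E_i\setminus T$ dilated by $u_i$, and it has dimension $\beta_i(T)$. Its volume with respect to the lattice of integer vectors of coordinate sum zero is $u_i^{\beta_i(T)}/\beta_i(T)!$. By Lemma \ref{lem-unimodular}, $\pi$ maps the direct sum of these lattices isomorphically onto $W_\Z$. So $\vol\pi(Q_T)$ is the product of these $k$ numbers, which proves \eqref{eq-volume}.
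\end{proof}

\subsection{Relation to earlier formulas}

For $k=1$, the subdivision above is the known triangulation of the cographic root polytope of an Eulerian digraph by complements of arborescences. See T\'othm\'er\'esz \cite{Tot22}, and K\'alm\'an and Murakami \cite{KM17} for the planar case. Hafner, M\'esz\'aros, and Vidinas used root polytopes in their study of the spanning-tree polynomial of an Eulerian digraph \cite{HMV25}. The passage from a triangulation to a mixed subdivision is the Cayley trick \cite{HRS00}, as in Postnikov's computation of volumes of sums of simplices \cite{Pos09}. We have included a direct proof for completeness.

What we add is the observation that every partition into balanced sets makes the root polytope a Cayley polytope, and that the Seifert circles of any alternating diagram give such a partition. The idea of applying the Alexandrov--Fenchel inequality to projections of standard polytopes is also the basis of \cite{GY26}, where the polytopes are hypersimplices.

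\section{Real circulations and dominant matrices}\label{sec-circulations}

\begin{proof}[Proof of Theorem \ref{thm-circulations}]
Suppose first that all $w_i$ are integral. Form a digraph $G$ on the same vertices by replacing each arc $e$ with $w_i(e)$ parallel copies of color $i$, for every $i$. Then add $\nu$ loops of each color at the root. The set $E_i$ of arcs of color $i$ is balanced, and $|E_i|\geq\nu$. We have
\[
f(y)=\sum_T\prod_iy_i^{|T\cap E_i|},
\]
where $T$ ranges over the arborescences of $G$. If $G$ is disconnected, then $f=0$ and we are done.

Otherwise put $\gamma_i=|E_i|-\nu\geq0$. The right side of \eqref{eq-volume} equals $N(u^\gamma f^\vee)$, so this polynomial is Lorentzian by (L1). Its derivative
\[
\partial^\gamma N(u^\gamma f^\vee)=N(f^\vee)
\]
is Lorentzian by (L2).

Multiplying all $w_i$ by the same positive number multiplies $f$ by a positive constant. This settles the rational case. The circulations on a fixed digraph form a rational polyhedral cone, so the rational ones are dense. The general case now follows from the closedness in (L2).

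For $k=2$, homogeneity gives $f^\vee(u_1,u_2)=f(u_2,u_1)$. The last assertion follows from (L3) and $M$-convexity.
\end{proof}

Call a real square matrix a \emph{doubly dominant $M$-matrix} if its off-diagonal entries are nonpositive and all its row sums and column sums are nonnegative.

\begin{corollary}\label{cor-matrices}
Let $U_1,\dots,U_k$ be doubly dominant $M$-matrices of size $m$, and let $f(y)=\det(\sum_iy_iU_i)$. Then $(u_1\cdots u_k)^mf(u_1^{-1},\dots,u_k^{-1})$ is denormalized Lorentzian. In particular, $\det(U_1+tU_2)$ has log-concave coefficients with no internal zeros.
\end{corollary}
\begin{proof}
Use the vertices $1,\dots,m$ and an additional root $r$. Let $w_i$ give the arc $p\to q$ the weight $-(U_i)_{pq}$ for $p\neq q$. Let it give $p\to r$ the $p$th row sum of $U_i$, and $r\to p$ the $p$th column sum. The incoming and outgoing weights at $p$ both equal $(U_i)_{pp}$. At $r$ they both equal the sum of all entries. Thus $w_i$ is a circulation whose reduced out-Laplacian is $U_i$. The directed Matrix-Tree theorem \cite{Cha82} gives $f(y)=\A(\sum_iy_iw_i)$, and Theorem \ref{thm-circulations} applies with $\nu=m+1$.
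\end{proof}

A related theorem of Br\"and\'en and Huh treats the multivariate characteristic polynomial of a single $M$-matrix \cite{BH20}. In Corollary \ref{cor-matrices}, nonnegative row sums alone do not suffice:
\[
\det\left(\begin{pmatrix}2&-2\\0&1\end{pmatrix}+t\begin{pmatrix}1&0\\-2&2\end{pmatrix}\right)=2+t+2t^2 .
\]
This is the reason for changing Crowell's weights in the next section. His weights need not form a circulation.

\section{Alternating links}\label{sec-links}

\subsection{Crowell's formula and Seifert circles}

At each crossing of $\D$, the two outgoing edges of the Crowell digraph are the two halves of the understrand. We call them the \emph{left edge} and the \emph{right edge}, according to their position relative to the oriented overstrand. Crowell's theorem \cite{Cro59} states that, for any root,
\begin{equation}\label{eq-crowell}
\Delta_L(-t)\doteq\sum_Tt^{\rho(T)},
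\end{equation}
where $\rho(T)$ is the number of right edges in $T$. See also \cite[Section 2.2]{AJK24}, where all edge directions are reversed. The formula is the Matrix-Tree theorem for the Fox matrix of the Wirtinger presentation, and $\D$ need not be reduced.

\begin{lemma}\label{lem-crowell}
Every Seifert circle is a directed cycle in the Crowell digraph. At each crossing, the left and right edges lie on Seifert circles $C_l$ and $C_r$ with
\[
h(C_l)=h(C_r)+1.
\]
\end{lemma}
\begin{proof}
Rotate the crossing so that both strands point upward, and name its four ends by compass directions. The oriented smoothing joins SW to NW and SE to NE. Each of these two arcs joins an end of the overstrand to an end of the understrand. It therefore joins an incoming edge of the Crowell digraph to an outgoing edge. Hence the edges of each Seifert circle are directed consistently.

If the overstrand runs from SW to NE, the left edge is NW and the right edge is SE. If it runs from SE to NW, the left edge is SW and the right edge is NE. In both cases $C_l$ contains the western arc and $C_r$ contains the eastern arc. The region between the arcs lies to the left of $C_r$ and to the right of $C_l$. The winding number increases by one on crossing $C_l$ from right to left, which gives the formula. In particular $C_l\neq C_r$, so no Seifert circle visits a crossing twice.
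\end{proof}

Since $\Gamma$ is connected, the lemma also shows that the levels form an interval of integers.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The Crowell digraph is connected, with $c$ vertices and $2c$ edges. By Lemma \ref{lem-crowell}, the Seifert circles partition its edges into $s$ balanced sets. Apply Theorem \ref{thm-volume}, in dimension $2c-c+1-s=n$. The right side of \eqref{eq-volume} is $N(\Lambda_\D)$, and the left side does not depend on the root. This proves homogeneity, root independence, and (2), the last assertion by (L1).

For (1), let $h(e)$ be the level of the circle containing the edge $e$. Then
\[
\sum_Ch(C)\beta_C(T)=\sum_{e\notin T}h(e)-\sum_Ch(C).
\]
Both outgoing edges at the root are absent from $T$. At every other crossing, exactly one outgoing edge is absent. By Lemma \ref{lem-crowell}, its level is $h(C_r)+1$ if $T$ uses the right edge, and $h(C_r)$ otherwise. Thus $\sum_Ch(C)\beta_C(T)-\rho(T)$ does not depend on $T$, and (1) follows from \eqref{eq-crowell}.

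For (3), let $S$ be a nonempty set of circles with complement $S'$. Let $c_0,c_1,c_2$ count the crossings that have respectively zero, one, or two of their circles in $S$. Each crossing is the tail of one edge on each of its two circles, so $|E_S|=c_1+2c_2$. After deleting $E_S$, the $c_2$ crossings become isolated vertices. The other components correspond to the components of $\Gamma[S']$. Lemma \ref{lem-dimension} gives
\[
\dim\sum_{C\in S}K_C=c_1+c_2-|S|-\comp\Gamma[S']+1=n-b_1(\Gamma[S']).
\]
Here we used $c=c_0+c_1+c_2$ and $b_1(\Gamma[S'])=c_0-|S'|+\comp\Gamma[S']$. Since $|\beta|=n$, the criterion \eqref{eq-positivity} becomes $\sum_{C\in S'}\beta_C\geq b_1(\Gamma[S'])$ for every proper subset $S'$. For the set of all circles this inequality is an equality. This proves (3).
\end{proof}

\subsection{The layer polynomial}

\begin{lemma}\label{lem-layers}
Every cycle of $\Gamma$ lies in one layer. Consequently, $b_1(\Gamma[S])=\sum_ib_1(\Gamma_i[S])$ for every set $S$ of circles, where $\Gamma_i[S]=\Gamma_i\cap\Gamma[S]$.
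\end{lemma}
\begin{proof}
By the proof of Lemma \ref{lem-crowell}, the neighbors of $C$ of higher level lie on its left, and those of lower level lie on its right. A path in $\Gamma$ that avoids $C$ stays on one side of the Jordan curve $C$. So the two neighbors of $C$ along a cycle have the same level, and the levels along the cycle alternate between two values. The layers have disjoint edge sets. Hence the cycle space of $\Gamma[S]$ is the direct sum of the cycle spaces of the graphs $\Gamma_i[S]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-layers}]
By \eqref{eq-layer}, the sum $\sum_ij_i(T)$ differs from $\sum_Ch(C)\beta_C(T)$ by a constant. The first assertion therefore follows from Theorem \ref{thm-main}(1).

We next determine the support. Apply Theorem \ref{thm-main}(3) and Lemma \ref{lem-layers} to the circles of level at least $i$, and then to the circles of level less than $i$. Since $n=\sum_pn_p$, we obtain
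\[
\sum_{p>i}n_p\leq\sum_{h(C)\geq i}\beta_C(T)\leq\sum_{p\geq i}n_p .
\]
This says that $0\leq j_i(T)\leq n_i$.

Conversely, suppose that $0\leq j_i\leq n_i$ for all $i$. Choose a maximal spanning forest in each $\Gamma_i$. Assign $j_i$ of the remaining $n_i$ edges to their endpoint of level $i$, and assign the others to their endpoint of level $i-1$. Let $\beta_C$ be the total number of edges assigned to $C$. The graph $\Gamma_i[S]$ has at least $b_1(\Gamma_i[S])$ edges outside the chosen forest, and all of them are assigned to circles in $S$. By Lemma \ref{lem-layers} and Theorem \ref{thm-main}(3), $\beta=\beta(T)$ for some arborescence $T$. By construction, $j_i(T)=j_i$ for all $i$.

For (1), apply Theorem \ref{thm-volume} to the partition of the edges by level, $E_0\sqcup\dots\sqcup E_\ell$. The exponent $|E_i\setminus T|-1$ differs from $\sum_{h(C)=i}\beta_C(T)$ by a constant. Thus the new exponent vector and $j(T)$ determine each other by an affine bijection. Adding $e_q-e_{p-1}$ to the former adds the indicator vector of $\{p,\dots,q\}$ to the latter. Now (L1) and (L3) give the inequality.

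For (2), put $z_i=t_1\cdots t_i$, with $z_0=1$. Up to a monomial factor, $F_\D$ equals $\sum_T\prod_{e\notin T}z_{h(e)}$. Up to another monomial factor, it therefore equals
\[
\sum_T\prod_{e\in T}z_{h(e)}^{-1}.
\]
Substitute $t_i=\theta_it^{\epsilon_i}$. By the alternation hypothesis, the partial sums $\epsilon_1+\dots+\epsilon_i$ lie either all in $\{0,1\}$ or all in $\{-1,0\}$. So the weighting $e\mapsto z_{h(e)}^{-1}$ has the form $w_1+t^{\pm1}w_2$, where $w_1$ and $w_2$ are nonnegative and constant on each Seifert circle. Both are circulations by Lemma \ref{lem-crowell}, and Theorem \ref{thm-circulations} completes the proof.
\end{proof}

The support statement includes the classical theorem of Crowell and Murasugi that the polynomial \eqref{eq-a} has degree $n$ \cite{Cro59,Mur58}.

\subsection{Two examples}

\begin{example}\label{ex-borromean}
Let $\D$ be the closure of $(\sigma_1\sigma_2^{-1})^3$, a diagram of the Borromean rings. There is one Seifert circle at each of the levels $0,1,2$. The middle circle is a directed hexagon. The other two circles are triangles on its alternate vertices, directed in the opposite sense. Give the edges of level $i$ the weight $y_i$. The Matrix-Tree theorem gives
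\[
\A=y_1^5+y_1^4(y_0+y_2)+y_1^3(y_0+y_2)^2+3y_0y_1^2y_2(y_0+y_2)+3y_0^2y_1y_2^2 .
\]
Therefore
\[
\Lambda_\D=u_0^2u_2^2+u_0u_1u_2(u_0+u_2)+u_1^2(u_0+u_2)^2+3u_1^3(u_0+u_2)+3u_1^4,
\]
and $\Lambda_\D(1,t,t^2)=t^2(1+t)^4$. By Theorem \ref{thm-main}, $\Lambda_\D$ is denormalized Lorentzian. The polynomial $\A$ is not. Its matrix \eqref{eq-hessian} at $\gamma=(0,3,0)$ is
\[
\begin{pmatrix}1&1&2\\1&1&1\\2&1&1\end{pmatrix},
\]
which has positive trace and determinant $-1$, and hence two positive eigenvalues.
\end{example}

\begin{example}\label{ex-limit}
The polynomial $g=3u_0u_1+3u_1u_2+u_1^2+u_0u_2$ has the same $M$-convex support as $\Lambda_\D$ for the standard diagram of the figure-eight knot. Its matrix \eqref{eq-hessian} has determinant $17$ and a negative principal $2\times2$ minor, so it has exactly one positive eigenvalue. Thus $g$ is denormalized Lorentzian. However,
\[
g(1,t,t^2)=t(3+2t+3t^2)
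\]
is palindromic and not unimodal. So the Lorentzian property, the shape of the support, and palindromicity do not by themselves imply Fox's conjecture.
\end{example}

\section{Reduction to the middle coefficient}\label{sec-central}

Fix a crossing of $\D$. For $k\geq0$, let $\D_k$ be obtained by replacing it with a twist of $k$ crossings of the same sign between the same two Seifert circles. Thus $\D_1=\D$, and $\D_0$ is the oriented smoothing. All these diagrams are alternating. If $\D_k$ is connected, let $f_k(t)$ be its polynomial \eqref{eq-a}. It is palindromic of degree $n+k-1$, by the symmetry of the Alexander polynomial. Only $\D_0$ can be disconnected, and in that case we put $f_0=0$.

The following recurrence is standard. A version of it is used for long twist regions in \cite[Section 2.2]{AJK24}. We give a proof to fix the signs.

\begin{lemma}\label{lem-twist}
For $k\geq1$, we have $f_k=f_0+(1+t+\dots+t^{k-1})(f_1-f_0)$.
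\end{lemma}
\begin{proof}
Let $\epsilon$ be the sign of the crossing, and let $\nabla_k$ be the Conway polynomial of $\D_k$. The skein relation gives $\nabla_{k+1}=\nabla_{k-1}+\epsilon z\nabla_k$ for $k\geq1$. Put
\[
G_k(t)=\epsilon^kt^{(n+k-1)/2}\,\nabla_k(t^{-1/2}-t^{1/2}).
\]
Then $G_{k+1}=tG_{k-1}+(1-t)G_k$. By symmetry and the degree formula, $G_k(-t)=\eta_kf_k(t)$ for some signs $\eta_k$. Hence
\begin{equation}\label{eq-signs}
\eta_{k+1}f_{k+1}=(1+t)\eta_kf_k-t\eta_{k-1}f_{k-1}\qquad(k\geq1).
\end{equation}
Setting $t=0$ shows that $\eta_k=\eta_1$ for all $k\geq1$.

If $f_0=0$, we may choose $\eta_0=\eta_1$. Otherwise, recall that $f_k(1)$ is the determinant of the link, which counts the spanning trees of either checkerboard graph. In one of these graphs the twist consists of $k$ parallel edges, so $f_k(1)$ is an affine function of $k\geq0$. Setting $t=k=1$ in \eqref{eq-signs} then gives $\eta_0=\eta_1$.

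In both cases \eqref{eq-signs} becomes $f_{k+1}-f_k=t(f_k-f_{k-1})$, and the lemma follows by summation.
\end{proof}

Write $g_j(\D_k)$ for the coefficient of $t^j$ in $(1-t)f_k$. Thus $g_j=a_j-a_{j-1}$.

\begin{proposition}\label{prop-central}
Let $1\leq j\leq n/2$ and $k=n+1-2j$. Then $f_k$ has degree $2(n-j)$, and
\begin{equation}\label{eq-central}
g_j(\D)=g_j(\D_0)+g_{n-j}(\D_k).
\end{equation}
\end{proposition}
\begin{proof}
The degree is $n+k-1=2(n-j)$. Let $a_i$ and $a_i'$ be the coefficients of $f_1$ and $f_0$, extended by zero. Palindromicity gives $a_{n-i}=a_i$ and $a'_{n-1-i}=a'_i$. By Lemma \ref{lem-twist},
\[
(1-t)f_k=(1-t)f_0+(1-t^k)(f_1-f_0).
\]
Take the coefficient of $t^{n-j}$, and note that $n-j-k=j-1$. This gives
\begin{align*}
g_{n-j}(\D_k)&=(a'_{n-j}-a'_{n-j-1})+(a_{n-j}-a'_{n-j})-(a_{j-1}-a'_{j-1})\\
&=(a_j-a_{j-1})-(a'_j-a'_{j-1}),
\end{align*}
which is \eqref{eq-central}.
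\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-central}]
A palindromic sequence of degree $n$ is unimodal exactly when $g_j\geq0$ for $1\leq j\leq n/2$. So (1) implies (2).

Assume (2), and use induction on the number of crossings. There is nothing to prove if $n\leq1$. Otherwise, choose any crossing and apply \eqref{eq-central}. Its last term is the difference at the middle coefficient of $\D_k$, so it is nonnegative by (2). The term $g_j(\D_0)$ vanishes if $\D_0$ is disconnected. It also vanishes if $j=n/2$, because $f_0$ is palindromic of degree $n-1$. In the remaining case $j\leq(n-1)/2$, and it is nonnegative by the induction hypothesis. Hence $g_j(\D)\geq0$.
\end{proof}

Theorems \ref{thm-main} and \ref{thm-central} together turn the unimodality part of Fox's conjecture into one inequality for each diagram with $n$ even. It compares two sums of mixed volumes of the polytopes $K_C$. That inequality remains open.

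\begin{thebibliography}{HMV25}

\bibitem[AJK24]{AJK24} S. Azarpendar, A. Juh\'asz, and T. K\'alm\'an, \emph{On Fox's trapezoidal conjecture}, arXiv:2406.08662.

\bibitem[BH20]{BH20} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020), 821--891.

\bibitem[Bon26]{Bon26} J. Boninger, \emph{An Alexander polynomial refinement for alternating links, with trapezoidal properties}, arXiv:2608.28484.

\bibitem[Cha82]{Cha82} S. Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 319--329.

\bibitem[Cro59]{Cro59} R. Crowell, \emph{Genus of alternating link types}, Ann. of Math. \textbf{69} (1959), 258--275.

\bibitem[Fox62]{Fox62} R. H. Fox, \emph{Some problems in knot theory}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 168--176.

\bibitem[GY26]{GY26} Y. Gao and T. Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

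\bibitem[HMV24]{HMV24} E. S. Hafner, K. M\'esz\'aros, and A. Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. (2024), arXiv:2303.04733.

\bibitem[HMV25]{HMV25} E. S. Hafner, K. M\'esz\'aros, and A. Vidinas, \emph{On the Alexander polynomial of special alternating links}, arXiv:2401.14927.

\bibitem[HRS00]{HRS00} B. Huber, J. Rambau, and F. Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem[KM17]{KM17} T. K\'alm\'an and H. Murakami, \emph{Root polytopes, parking functions, and the HOMFLY polynomial}, Quantum Topol. \textbf{8} (2017), arXiv:1305.4925.

\bibitem[KMP25]{KMP25} T. K\'alm\'an, K. M\'esz\'aros, and A. Postnikov, \emph{Trapezodial property of the generalized Alexander polynomial}, preprint, 2025.

\bibitem[MS26]{MS26} K. M\'esz\'aros and L. Setiabrata, \emph{Polytopal palindromicity and the many gifts of trimmed graphical zonotopes}, arXiv:2611.39047.

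\bibitem[Mur58]{Mur58} K. Murasugi, \emph{On the genus of the alternating knot I, II}, J. Math. Soc. Japan \textbf{10} (1958), 94--105, 235--248.

\bibitem[Pos09]{Pos09} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem[RSW]{RSW} J. Ross, H. S\"uss, and T. Wannerer, \emph{Dually Lorentzian polynomials}, preprint, 2023.

\bibitem[Sch14]{Sch14} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem[Set26]{Set26} L. Setiabrata, \emph{Generalized Alexander polynomials via Gr\"obner geometry}, arXiv:2611.39055.

\bibitem[Sto05]{Sto05} A. Stoimenow, \emph{Newton-like polynomials of links}, Enseign. Math. \textbf{51} (2005), 211--230.

\bibitem[T\'ot22]{Tot22} L. T\'othm\'er\'esz, \emph{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids}, arXiv:2204.12419.

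\end{thebibliography}

\end{document}
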